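\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\rate}{\mathfrak{r}}
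\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intO}[1]{\int_\Omega #1 \,{\rm d}x}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title{\bf Existence and non-uniqueness of solutions with maximal entropy production for the Euler system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dafermos' principle of maximal entropy production does not restore uniqueness for the Euler system of gas dynamics on the two- or three-dimensional torus. For arbitrary finite energy data, every dissipative measure-valued solution is a weak limit of weak solutions that obey the principle at all times, except possibly at the instant when uniqueness is first lost. If uniqueness is lost, maximal solutions exist exactly when the supremum of the production rates at that instant is attained, and then there is a continuum of them. This is the case for a dense set of H\"older continuous data, and for smooth data from which a shock develops.
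\end{abstract}

{\small\noindent{\bf 2020 Mathematics Subject Classification:} 35Q31 (primary); 35A02, 35D30, 35L65 (secondary)
\tableofcontents}

\section{Introduction}

This paper concerns the existence and uniqueness of solutions to the Euler system that produce entropy at the maximal rate in the sense of Dafermos \cite{Daf}. We construct large families of such solutions and prove that the criterion never singles out one of several competing solutions. The construction rests on three observations:
\begin{enumerate}
\item A solution can pass Dafermos' test at a given time for two opposite reasons. Either its state is so regular that no continuation produces entropy at a positive rate, or its own rate is infinite. If the total entropy is a Cantor staircase, one of the two may apply at \emph{every} time.
\item A succession of exact smooth solutions, consisting of thin sliding layers of different temperature, can imitate any turbulent stress, entropy flux and energy flux.
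\item By weak--strong uniqueness, one cannot leave a smooth solution in order to pass to the next. A minute H\"older continuous perturbation of the density removes this obstacle, while all production rates remain zero.
\end{enumerate}

\subsection{Euler system of gas dynamics}

On the torus $\Omega=\T^d=(\R/\mathbb Z)^d$, $d=2,3$, the density $\vr$, momentum $m=\vr u$ and entropy $S=\vr s$ of an inviscid gas obey
\begin{align}
\partial_t\vr+\Div m&=0,\qquad \partial_t m+\Div(\vr u\otimes u)+\nabla p=0,\label{E1}\\
\partial_t E+\Div[(E+p)u]&=0,\label{E2}\\
\partial_t S+\Div(Su)&\ge0.\label{E3}
\end{align}
We write $U=(\vr,m,S)$ and consider a polytropic gas with an arbitrary exponent $\gamma>1$:
\[
p(U)=(\vr e^{\kappa s})^\gamma,\qquad E(U)=\tfrac12\vr|u|^2+c_vp(U),\qquad \kappa=\frac{\gamma-1}{\gamma},\quad c_v=\frac1{\gamma-1}.
\]
As in \cite{FLY}, a \emph{weak solution} satisfies \eqref{E1}, \eqref{E3} in the sense of distributions, and its total energy equals the initial one for a.a.\ $t$. We speak of an \emph{entropy solution} if, in addition, $(E+p)u$ is locally integrable and \eqref{E2} holds up to the initial time.

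\subsection{Dafermos' admissibility criterion}

Denote the total entropy and its rate of production by
\[
\cS(t)=\intO{S(t,\cdot)},\qquad \rate[U](\tau)=\limsup_{h\to0+}\frac{\cS(\tau+h)-\cS(\tau)}{h}\in[0,\infty].
\]
A solution is \emph{maximal at the time $\tau$} if no solution coinciding with it on $[0,\tau]$ has a larger rate at $\tau$. It is \emph{maximal} if this is so for all $\tau\ge0$. This is the criterion of \cite{Daf} in the form used in \cite{FLY}.

The criterion was first tested on one-dimensional wave fans \cite{Daf,Hs}. In several dimensions, the known results describe what it rejects. It rejects certain self-similar solutions of the Riemann problem, see Chiodaroli and Kreml \cite{CK} and Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM}. It also rejects the solutions delivered by the usual convex integration schemes \cite{CFKM,Fei}.

Feireisl, Luk\'a\v cov\'a-Medvi\v dov\'a and Yu \cite{FLY} showed that a solution maximal among the dissipative measure-valued (DMV) solutions is a weak solution; see \cite{FJL} for the barotropic case. They left the existence of maximal solutions open, and conjectured that there are none when a numerical scheme is oscillatory. In \cite{CFKM} it is conjectured that there may be none for generic data. To our knowledge, no datum with two different maximal solutions was known.

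\subsection{Maximal solutions for general initial data}

Let $t_*$ be the time up to which all DMV solutions with the given data coincide. Theorem \ref{T1} says that the conditions imposed by the criterion at the times $\tau\ne t_*$ are met by a weakly dense set of solutions. The existence problem is thereby reduced to a maximization at the single time $t_*$, and the uniqueness problem is answered in the negative, see Theorem \ref{T2}. Theorem \ref{T3} exhibits two classes of data with a continuum of maximal solutions.

\subsection{Convex integration with regular epochs}

We work with subsolutions in the spirit of De Lellis and Sz\'ekelyhidi \cite{DS}. For the incompressible Euler equations, Sz\'ekelyhidi and Wiedemann \cite{SW} approximated measure-valued solutions by weak ones, and Demmel and Wiedemann \cite{DW} recently obtained admissible weak solutions for all $L^2$ data. The restart and the time dependent mollification in Section \ref{reg} are compressible counterparts of \cite[Lemma 3]{DW}.

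Gluing of exact solutions is due to Isett \cite{Is}. It was used in \cite{BCV,CL,DH} to build incompressible flows that are smooth outside a small set of times. Because of weak--strong uniqueness, those schemes do not give admissible solutions. Our remedy draws energy from a lacunary profile, as Cheskidov, Zeng and Zhang \cite{CZZ} do at the initial time for rough shear flows. The control of oscillatory exact solutions on logarithmically long intervals by high order expansions follows Grenier \cite{Gre}.

Section \ref{d} recalls DMV solutions, and Section \ref{M} states the results. Subsolutions are introduced in Section \ref{sub}, and the exact solutions used as building blocks in Section \ref{lay}. They are glued together in Section \ref{glue}. The proofs of the main results are completed in Section \ref{pr}.

\section{Dissipative measure-valued (DMV) solutions}\label{d}

We fix $\underline s\in\R$ and set
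\[
\mathcal X=\{\vr>0,\ s\ge\underline s\}\cup\{0\},\qquad \cO=\{\vr>0,\ s>\underline s\}.
\]
The energy and the fluxes are set to zero at the vacuum $U=0$. The energy is strictly convex on $\mathcal X$. Since $\vr(1+s^2)\le Cp^{1/\gamma}$ on $\mathcal X$, we have
\begin{equation}\label{growth}
|U|+|Su|\le C(1+E(U))^{\frac{\gamma+1}{2\gamma}}.
\end{equation}
The initial data are measurable functions
\begin{equation}\label{data}
U_0:\Omega\to\mathcal X,\qquad \intO{\vr_0}>0,\qquad \cE_0=\intO{E(U_0)}<\infty.
\end{equation}

\subsection{DMV solutions}

\begin{Definition}[{\bf DMV solution}]
A DMV solution in $(0,\infty)\times\Omega$ consists of a Young measure $\mathcal V_{t,x}$ on $\mathcal X$, a positive semi-definite matrix measure $\mathfrak C_M(t)$ and a non-negative measure $\mathfrak C_P(t)$ with the following property. The fields
\[
U=\langle\mathcal V;\tilde U\rangle,\quad P=\langle\mathcal V;p(\tilde U)\rangle+\mathfrak C_P,\quad M=\langle\mathcal V;\tilde\vr\tilde u\otimes\tilde u\rangle+\mathfrak C_M,\quad G=\langle\mathcal V;\tilde S\tilde u\rangle
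\]
satisfy
\begin{equation}\label{dmv}
\partial_t\vr+\Div m=0,\qquad \partial_tm+\Div(M+P\I)=0,\qquad \partial_tS+\Div G\ge0
\end{equation}
in the sense of distributions with the data $U_0$, and $\int_\Omega(\frac12\tr M+c_vP)\le\cE_0$ for a.a.\ $t$.
\end{Definition}

\begin{Remark}
For $\gamma\le1+2/d$ this is the periodic version of \cite[Definition 2.1]{FLY}, with $\mathfrak C=\mathfrak C_M+\mathfrak C_P\I$ and with the minimum entropy principle of \cite[Proposition 2.2]{FLY} included. For larger $\gamma$ our class contains that one. All solutions in this paper obey the minimum principle $s\ge\underline s$.
\end{Remark}

The expected value $U$ is taken weakly left-continuous in time, with $U(0)=U_0$. Then $\intO{E(U(t))}\le\cE_0$ for all $t$. We denote by $\cU$ the set of expected values of all DMV solutions with the data $U_0$, and give it the weak-(*) topology of $L^\infty(0,\infty;L^{2\gamma/(\gamma+1)}(\Omega))$. Maximality always refers to competitors from $\cU$.

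\subsection{Basic properties of DMV solutions}

The set of DMV solutions is closed under countable convex combinations. Moreover, a DMV solution may be continued from any time $\tau$ by a DMV solution with data $(\vr(\tau),m(\tau),S')$, provided that $S'\ge S(\tau)$ and the energy of these data is at most $\cE_0$. This is the concatenation property \cite[Lemma 5.1]{FLY}. We also need a periodic variant of \cite[Proposition 3.8]{BFH}.

\begin{Proposition}[{\bf Global existence}]\label{ex}
All data \eqref{data} admit a DMV solution with constant total entropy.
\end{Proposition}

\begin{proof}
Smooth $U_0$ by the heat kernel. This preserves the total entropy and does not increase the energy. Use the Galerkin method: $u$ is a trigonometric polynomial of degree at most $n$, both $\vr$ and $S$ solve the continuity equation with velocity $u$, and the momentum equation and its initial condition are tested with polynomials of the same degree. The total energy, the total entropy and the bound $s\ge\underline s$ are preserved.

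The densities stay in a weakly compact set of non-negative functions of fixed mass in $L^\gamma$, and a non-zero polynomial vanishes only on a null set. Hence $\intO{\vr|u|^2}\ge c_n\|u\|_{L^2}^2$, and the approximations are global. By \eqref{growth}, only $\vr u\otimes u$ and $p$ can concentrate as $n\to\infty$ and the smoothing is removed. A subsequence generates the required solution.
\end{proof}

We write $[f]_\ell$ for the convolution of $f$ with a standard radial mollifier of radius $\ell$.

\begin{Lemma}[{\bf Zero rate at regular states}]\label{zero}
Let $U\in\cU$. Suppose that $U(\tau)$ ranges in a compact subset of $\{\vr>0\}$, has energy $\cE_0$, and satisfies $\|U(\tau)-[U(\tau)]_\ell\|_{L^2}^2=o(\ell)$. Then $\rate[U](\tau)=0$.
\end{Lemma}

The last hypothesis holds if $U(\tau)\in C^{3/4}$ or $U(\tau)\in C\cap BV$.

\begin{proof}
Rescale by $\ell$ and apply the local theory in uniformly local Sobolev spaces \cite{Kato}. The classical solution $\hat U$ with $\hat U(\tau)=[U(\tau)]_\ell$ exists on $[\tau,\tau+c\ell]$, stays in a fixed compact subset of $\{\vr>0\}$, and satisfies $|\nabla\hat U|\le C/\ell$.

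We use the relative energy argument, cf.\ \cite{BF}. Let $\mathcal F(U)$ be the flux in \eqref{E1}, \eqref{E3}, and let $f(\tilde U|\hat U)$ denote the remainder in the first order Taylor expansion of $f$ at $\hat U$. The quantity
\[
Y(t)=\cE_0-\intO{\big[E(\hat U)+E'(\hat U)\cdot(U-\hat U)\big]}
\]
is non-negative. For a.a.\ $t$ it dominates $\intO{\langle\mathcal V;E(\tilde U|\hat U)\rangle}$ plus the energy of the concentration measures. Let $\sigma\ge0$ be the entropy production in \eqref{dmv}. Testing \eqref{dmv} with $E'(\hat U)$ and using the symmetry of $E''\mathcal F'$, we get
\[
Y'+\int_\Omega\partial_SE(\hat U)\,\sigma=-\int_\Omega\nabla E'(\hat U):\langle\mathcal V;\mathcal F(\tilde U|\hat U)\rangle-\int_\Omega\nabla\hat u:(\mathfrak C_M+\mathfrak C_P\I).
\]
Convexity of $E$, with $E''>0$, and \eqref{growth} give $|\mathcal F(\tilde U|\hat U)|\le CE(\tilde U|\hat U)$ on $\mathcal X$. So the right-hand side is at most $CY/\ell$. As $\partial_SE(\hat U)\ge c>0$, Gronwall's lemma yields $\cS(\tau+c\ell)-\cS(\tau)\le CY(\tau)=o(\ell)$.
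\end{proof}

The same identity gives weak--strong uniqueness.

\section{Main results on maximal solutions}\label{M}

Define the \emph{branching time} and, if it is finite, the \emph{critical rate}:
\[
t_*=\sup\{t\ge0\mid\text{all elements of $\cU$ coincide on }[0,t]\},\qquad \rate_*=\sup_{U\in\cU}\rate[U](t_*).
\]
On $[0,t_*)$ every DMV solution is a weak solution. Indeed, suppose $\intO{E(U(t))}<\cE_0$ for some $t<t_*$. Restarting by Proposition \ref{ex} with $S'=S(t)+c\vr(t)$, for two small values of $c$, gives two solutions that differ immediately after $t$. This is impossible. So the energy equals $\cE_0$, and Jensen's inequality shows that $\mathcal V$ is a Dirac mass and that there are no concentrations.

In particular, if $t_*=\infty$ there is exactly one solution, and it is maximal.

\begin{mdframed}
\begin{Theorem}[{\bf Density of solutions maximal off the branching time}]\label{T1}
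Let $U_0$ satisfy \eqref{data}, let $t_*<\infty$, and let $\Ov U\in\cU$. Every neighbourhood of $\Ov U$ contains a continuum of weak solutions $U$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $U$ is maximal at every time $\tau\ne t_*$, and $\rate[U](t_*)\ge\rate[\Ov U](t_*)$.
\item Outside a closed null set of times in $[t_*,\infty)$, the velocity and the pressure are smooth, the density is positive and locally $C^{3/4}$, and no entropy is produced. The total entropy is continuous on $(t_*,\infty)$.
\item In $(t_*,\infty)\times\Omega$, the energy flux is locally integrable and \eqref{E2} holds.
\end{enumerate}
\end{Theorem}
\end{mdframed}

Only the expected values are approximated. The Young measure itself need not be generated by weak solutions, see M\'acha and Wiedemann \cite{MW}.

\begin{mdframed}
\begin{Theorem}[{\bf Existence and number of maximal solutions}]\label{T2}
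Let $U_0$ satisfy \eqref{data} and let $t_*<\infty$. A maximal solution exists if and only if the supremum $\rate_*$ is attained in $\cU$. In that case there is a continuum of maximal weak solutions.

If $\rate_*=0$ or $\rate_*=\infty$, the supremum is attained and the maximal solutions are dense in $\cU$.
\end{Theorem}
\end{mdframed}

Thus a maximal solution is unique only if the DMV solution is. Restricting the competition to weak solutions does not help. By Theorem \ref{T1}(i), a solution maximal in that class also attains $\rate_*$.

\begin{mdframed}
\begin{Theorem}[{\bf Data with a continuum of maximal solutions}]\label{T3}~
\begin{enumerate}[{\rm(a)}]
\item There is a set of $C^{3/4}$ data, uniformly dense in $C(\Omega;\cO)$, each of which admits a continuum of global maximal entropy solutions. It includes data with zero velocity and constant pressure.
\item Suppose that some $U\in\cU$ is classical on $[0,T_1)$ and continuous with $\vr>0$ on $[0,T_1]\times\Omega$, that $U(T_1)\in BV$, and that $\cS(t)>\cS(T_1)$ for all $t>T_1$. Then $t_*=T_1$ and $\rate_*=0$. Hence the maximal solutions form a continuum and are dense in $\cU$.
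\end{enumerate}
\end{Theorem}
\end{mdframed}

Part (b) describes the birth of a shock from smooth data. For small compactly supported planar perturbations of a constant state that satisfy a generic non-degeneracy condition, the solution is continuous up to the first blow-up time and continues with an entropy shock issuing from the blow-up point. This is due to Chen, Xin and Yin; see the account in \cite[Section 6]{CCZ}, and \cite{DY} for general systems. These flows have small total variation and fit into the torus after rescaling. Continued by Proposition \ref{ex}, they satisfy the hypotheses of (b).

\begin{Remark}[{\bf Oscillatory approximations}]
Any sequence of weak solutions is a consistent approximation in the sense of \cite{FLY}, with zero errors. Therefore every element of $\cU$ is the expected value of a computable solution, and our maximal solutions are maximal computable. A sequence approaching the average of two different solutions is oscillatory, since that average has an energy defect. For the data of Theorem \ref{T3}, oscillatory approximations thus coexist with maximal solutions. So the second part of the conjecture in \cite{FLY} fails for general consistent approximations. We make no claim about particular numerical schemes.
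\end{Remark}

\section{Subsolutions}\label{sub}

\subsection{The relaxed system}

Consider vectors $W=(\vr,m,S,P,M,G,Q)$, where $M$ is a symmetric matrix and $G,Q\in\R^d$. Put
\[
U(W)=(\vr,m,S),\quad \sE=\tfrac12\tr M+c_vP,\quad V(W)=(\vr,m,S,\sE),\quad F(W)=(m,M+P\I,G,Q).
\]
The relaxed system is linear:
\begin{equation}\label{lin}
\partial_tV(W)+\Div F(W)=(0,0,\sigma,0).
\end{equation}
With $\sigma\ge0$, it reduces to \eqref{E1}--\eqref{E3} if $W=w(U):=(U,p,\vr u\otimes u,Su,(E+p)u)$. A continuous solution with $\sigma=0$ is called a \emph{null field}. The \emph{defects} of $W$ are
\[
\pi=P-p(U),\qquad R=M-\vr u\otimes u,\qquad q=G-Su,\qquad\text{where } U=U(W).
\]
Both $\pi$ and $R$ are concave functions of $W$.

The linear map $\Theta_c$ replaces $(S,G)$ by $(S+c\vr,G+cm)$. It leaves $R$ and $q$ unchanged, and increases $\pi$ if $c<0$. Applying $\Theta_{c(t)}$ to a solution of \eqref{lin} adds $c'\vr$ to $\sigma$.

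Let $\cK$ be the set of those $W$ with $U(W)\in\cO$ for which there is a non-negative measure $\mu$ on $\R^d\times[\underline s,\infty)$ such that
\begin{equation}\label{K}
(\vr,m,S,G)=\int(1,\tilde u,\tilde s,\tilde s\tilde u)\,{\rm d}\mu,\qquad M>\int\tilde u\otimes\tilde u\,{\rm d}\mu,\qquad P>\Big(\int e^{\kappa\tilde s}\,{\rm d}\mu\Big)^\gamma.
\end{equation}
This set is convex, and $Q$ is unconstrained in it.

To describe $\cK$, let $U(W)\in\cO$, $\pi>0$ and $\alpha=s-\underline s$. Let $\delta_*$ be the centred random variable with the two values $-\alpha$ and $\beta$, where $\beta>0$ is determined by
\[
\mathbb E\,e^{\kappa\delta_*}=(P/p(U))^{1/\gamma}.
\]
The left-hand side equals $1$ at $\beta=0$, tends to infinity with $\beta$, and has a positive derivative for $\beta\ge0$. So $\beta$ is a smooth function of $W$. The variance of $\delta_*$ is $\alpha\beta$, and
\begin{equation}\label{var}
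c\pi\le\alpha\beta\le C\pi\quad\text{for bounded $\pi$ and $U$ in a compact subset of $\cO$.}
\end{equation}

\begin{Lemma}[{\bf The relaxed set}]\label{LK}
$W\in\cK$ if and only if $U(W)\in\cO$, $\pi>0$ and $R>q\otimes q/(\vr\alpha\beta)$. In particular, $\cK$ is open.
\end{Lemma}

\begin{proof}
Let \eqref{K} hold. Under the probability $\mu/\vr$, the variables $\delta=\tilde s-s\ge-\alpha$ and $v=\tilde u-u$ are centred, and
\[
q=\vr\,\mathbb E(\delta v),\qquad R>\vr\,\mathbb E(v\otimes v),\qquad 1\le\mathbb Ee^{\kappa\delta}<(P/p(U))^{1/\gamma}.
\]
Hence $\pi>0$. Consider the quadratic polynomial that meets $e^{\kappa z}$ at $-\alpha$ and touches it at $\beta$. It has a positive leading coefficient and lies below $e^{\kappa z}$ for $z\ge-\alpha$. Comparing its expectations at $\delta$ and $\delta_*$ gives $\mathbb E\delta^2\le\alpha\beta$. The Cauchy--Schwarz inequality now yields the bound on $R$.

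Conversely, take $\delta=\vartheta\delta_*$ and $v=q\delta_*/(\vartheta\vr\alpha\beta)$, with $\vartheta<1$ close to $1$.
\end{proof}

The set $\cK$ is the increasing union of the open sets
\[
\cK_A=\big\{W\in\cK\ \big|\ |W|<A,\ \vr>1/A,\ \alpha>1/A,\ \tr R<A\min\{\pi,\lambda_{\min}(R)\}\big\},\qquad A\ge1.
\]

\begin{Definition}[{\bf Subsolution}]
A subsolution on an interval $I$ is a smooth map $W:I\times\Omega\to\cK$ satisfying \eqref{lin} with $\sigma>0$ everywhere.
\end{Definition}

We denote by $\cR$ the usual inverse divergence. It is a Fourier multiplier of order $-1$ with $\Div\cR f=f-\int_\Omega f$. It maps scalars to vectors, and vectors to symmetric \emph{trace-free} matrices, always of zero mean. With the Littlewood--Paley blocks $\Delta_j$ we set
\[
\|f\|_{-i}=\sum_{j\ge0}2^{-ij}\|\Delta_jf\|_{L^\infty},\qquad i=0,1,2.
\]
In this scale $\cR$ gains one order and $\nabla$ loses one. Moreover,
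\[
\|f\|_{-1}\lesssim\|f\|_{L^\infty}\lesssim\|f\|_0\lesssim\|f\|_{C^{1/10}}.
\]

\subsection{From DMV solutions to subsolutions}\label{reg}

\begin{Lemma}[{\bf Energy gap}]\label{gap}
Let $t_*<\infty$ and $\Ov U\in\cU$. Arbitrarily near $\Ov U$ there is a DMV solution $U$ with $\rate[U](t_*)\ge\rate[\Ov U](t_*)$ and
\begin{equation}\label{g}
\int_\Omega\sE\le\cE_0-g(t)\quad\text{for a.a. }t>t_*,
\end{equation}
where $g$ is positive and non-decreasing on $(t_*,\infty)$.
\end{Lemma}

\begin{proof}
There are times $t_n\searrow t_*$ and pairs of solutions that differ at $t_n$. By strict convexity, the average of such a pair has energy $\cE_0-g_n<\cE_0$ at $t_n$. Let $U_n$ be this average, continued from $t_n$ by Proposition \ref{ex}. For small weights $c_n>0$, the solution
\[
U=\Big(1-\sum c_n\Big)\Ov U+\sum c_nU_n
\]
is near $\Ov U$ and satisfies \eqref{g} with $g(t)=\sum_{t_n<t}c_ng_n$. This suffices if $\rate[\Ov U](t_*)$ is $0$ or $\infty$.

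Otherwise the total entropy $\Ov\cS$ of $\Ov U$ is right-continuous at $t_*$ and is not constant on any interval $(t_*,t)$. Choose $t_*<t_n'<t_n$ with $\Ov\cS(t_n')<\Ov\cS(t_n)$. As the $n$-th pair take $\Ov U$ and its continuation from $t_n'$ with constant total entropy. Then $U_n=\Ov U$ up to $t_n'$. If $c_n\le2^{-n}(t_n'-t_*)^2$, we get $|\cS(t)-\Ov\cS(t)|\le C(t-t_*)^2$, so the rates at $t_*$ agree.
\end{proof}

\begin{Lemma}[{\bf Smoothing}]\label{smooth}
Let a DMV solution $U$ satisfy \eqref{g}. There is a subsolution $W$ on $(t_*,\infty)$ with $\intO{\sE}=\cE_0$ such that $U(W)$ is as near to $U$ as we wish, tends weakly to $U(t_*+)$ as $t\searrow t_*$, and has at each time at least the total entropy of $U$.
\end{Lemma}

\begin{proof}
Choose a smooth function $\ell(t)$ with $\ell(t_*)=\ell'(t_*)=0$ and $0<\ell''\le\eta e^{-t}g(t)$ for $t>t_*$, where $\eta$ is small. Then $\ell'\le\eta g$. For $z\in(0,1)$ and $y\in\R^d$ put
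\[
a=1+z\ell',\qquad v=\ell'y,\qquad \vs=2c_v\log a.
\]
Evaluate the given fields at $(t+z\ell,x-\ell y)$ and define
\begin{gather*}
\vr^*=\vr,\quad m^*=am+\vr v,\quad S^*=S+\vs\vr,\quad P^*=a^2P,\quad G^*=aG+Sv+\vs m^*,\\
M^*=a^2M+a(m\otimes v+v\otimes m)+\vr v\otimes v.
\end{gather*}
By the chain rule these fields satisfy \eqref{dmv}, with the additional entropy production $\vs'\vr$ and with the force $\ell''(zm+y\vr)$ in the momentum equation. They satisfy \eqref{K} with non-strict inequalities, $\mu$ being the image of $\tilde\vr\,\mathcal V$ under $\tilde U\mapsto(a\tilde u+v,\tilde s+\vs)$.

Average in $z$ against a density in $C_c^\infty(0,1)$, and in $y$ against a Gaussian. The total mass and momentum are constant, so we can centre the Gaussian in such a way that the averaged force $\ell''f$ has zero spatial mean. The averaged fields are smooth and have $U\in\cO$ and $\sigma>0$. By Jensen's inequality they still satisfy the non-strict form of \eqref{K}. Their energy is at most $\cE_0-g+C\ell'$, and $\|f\|_{L^1}\le C$.

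We absorb the force in a positive stress. Given a vector $\xi$, choose a smooth $b\ge0$ on the unit sphere with $\int b(\hat x)\hat x=-\xi$, where $\hat x=x/|x|$. The matrix $b(\hat x)|x|^{1-d}\hat x\otimes\hat x$ has divergence $-\xi\delta_0$. Cut it off, remove the smooth error by means of $\cR$, and add a multiple of $\I$. This gives a kernel $K_\xi\in L^1(\Omega)$ with $K_\xi\ge0$ and $\Div K_\xi=\xi(1-\delta_0)$. Write
\[
f=\sum_{\xi=\pm e_i}f_\xi\,\xi,\qquad f_{\pm e_i}=\tfrac12\Big(\sqrt{1+f_i^2}\pm f_i\Big)>0.
\]
The smooth non-negative matrix $\ell''\sum K_\xi*f_\xi$ has divergence $-\ell''f$ and $L^1$ norm at most $C\ell''$. Add it to $M$.

Finally add $\ell''$ to $P$ and $c(t)\I$ to $M$, with $c(t)$ determined by $\intO{\sE}=\cE_0$. For small $\eta$ we have $c(t)>0$. With $Q=-\cR\partial_t\sE$ we obtain a subsolution. The two convergence statements follow from $\ell,\ell'\to0$. The statement on the entropy follows from $z\ell\ge0$ and $\vs\ge0$.
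\end{proof}

\section{Exact solutions as building blocks}\label{lay}

\subsection{Layered patterns}

From now on $\langle\cdot\rangle$ is the mean over $y\in\T^1$. Let $\Ov W:\Omega\to\cK_A$ be smooth and put $\Ov V=V(\Ov W)$.

\begin{Definition}[{\bf Pattern}]\label{pat}
A pattern consists of a smooth phase $\phi:\Omega\to\T^1$ without critical points, and a smooth map $L(V,x,y)\in\cO$, defined for $x\in\Omega$, $y\in\T^1$ and $V$ near $\Ov V(x)$, such that:
\begin{enumerate}[(i)]
\item $\langle V(w(L))\rangle=V$;
\item $p(L)$ and $u(L)\cdot\nabla\phi(x)$ do not depend on $y$;
\item near some point $x_0$ we have $\phi=x_1$, the velocity $u(L)$ does not depend on $y$, and $L$ is constant in $y$ on a fixed interval.
\end{enumerate}
Its \emph{mean} is the field $x\mapsto\langle w(L(\Ov V(x),x,\cdot))\rangle$.
\end{Definition}

\begin{Lemma}[{\bf Decomposition into patterns}]\label{dec}
There are a number $H_0(A)$, depending only on $A$, and a compact set $\mathcal C\subset\cO$, depending only on $\Ov W$ and $A$, with the following property. For every $\eta>0$ there are finitely many patterns with values in $\mathcal C$ and with $\langle|w(L)|\rangle\le H_0(A)$, whose means $W_1,\dots,W_J$ satisfy
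\[
\Big|\frac1J\sum_{j=1}^JW_j-\Ov W\Big|\le\eta\quad\text{in }\Omega.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1:} \emph{Profiles.} A profile is a pair $\Lambda=(\delta,v)$ of bounded functions of $z\in\T^1$ with zero mean, where $\delta$ is scalar and $v$ ranges in a line through $0\in\R^d$. For given $V=(U,\sE)$, the fibre $\{W\mid V(W)=V\}$ has the affine coordinates $(R,q,Q)$, and $P$ is determined by $R$. Let $W(V,\Lambda)$ be the point of this fibre with
\begin{gather*}
R=\vr\int v\otimes v,\qquad q=\vr\int\delta v,\\
Q=(\sE+P)u+Ru+\frac\vr2\int|v|^2v+\gamma c_vP^\kappa p(U)^{1/\gamma}\int e^{\kappa\delta}v,
\end{gather*}
and denote its component $P$ by $P_\Lambda$. We call $\Lambda$ \emph{admissible} if $\inf\delta>-\alpha$ and $p(U)(\int e^{\kappa\delta})^\gamma<P_\Lambda$.

We claim that each $W\in\cK_A$ is a limit of convex combinations of points $W(V(W),\Lambda)$, where $\Lambda$ is admissible, smooth, vanishes near $z=0$, and satisfies
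\begin{equation}\label{cub}
\sup\delta+\int|v|^3\le C(A).
\end{equation}
By Lemma \ref{LK} there is $\vartheta<1$ such that, with $\bar\xi=q/(\vartheta\vr\sqrt{\alpha\beta})$,
\[
R/\vr-\bar\xi\otimes\bar\xi=\sum_i l_i\,n_i\otimes n_i,\qquad l_i>0,\quad |n_i|=1.
\]
Put $l=\sum l_i$. With probability $l_i/l$, take the chord of the sphere $|\xi|^2=\tr R/\vr$ through $\bar\xi$ in the direction $n_i$. Let $\xi$ be one of its endpoints, chosen with mean $\bar\xi$. The variance along each chord is $\tr R/\vr-|\bar\xi|^2=l$. Hence $\mathbb E\xi=\bar\xi$ and $\vr\,\mathbb E(\xi\otimes\xi)=R$.

Realize $\delta_*$ as a step function of $z$, and set $\Lambda_\xi=(\vartheta\delta_*,\xi\delta_*/\sqrt{\alpha\beta})$. Then $P_{\Lambda_\xi}=P$, so $\Lambda_\xi$ is admissible. It is bounded by $C(A)$, owing to \eqref{var} and $\tr R<A\pi$. The expectation of $W(V,\Lambda_\xi)$ has the correct $R$ and $q$. It falls short of $Q$ by a vector $Q'$ with $|Q'|\le C(A)$.

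The vectors $Q_\xi=\vr(\xi\cdot R^{-1}Q')\xi$ satisfy $\mathbb EQ_\xi=Q'$ and $|Q_\xi|\le A|Q'|$. If $Q_\xi\ne0$, add to $v$ the thin jet
\[
n\,(1_B-|B|)\,Q_\xi/|Q_\xi|,\qquad B\subset\T^1,\quad |B|=2|Q_\xi|/(\vr n^3).
\]
As $n\to\infty$, this changes $Q$ by $Q_\xi+o(1)$ and changes $R$, $q$ by $o(1)$, while \eqref{cub} holds. Approximation of the step functions by smooth ones proves the claim.

\step{2} \emph{A finite family.} Apply the claim to the vertices of a small simplex around $\Ov W(x)$ in its fibre. We find finitely many profiles such that the convex hull of the points $W(\Ov V(x),\Lambda)$ contains a ball of the fibre centred at $\Ov W(x)$. This property and admissibility persist for nearby $x$. By compactness, finitely many open sets cover $\Omega$, each with a finite list of profiles valid on its closure, and with a common radius of the balls. All these profiles vanish for $|z|\le z_0$, for some $z_0>0$.

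\step{3} \emph{Layers.} Choose a smooth function $\delta^0(z)\ge-\ep$ of zero mean, equal to $-\ep$ for $|z|\ge z_0$. We take $\ep$ small and then, by means of a tall thin peak, $\int_{|z|\le z_0}e^{\kappa\delta^0}$ large.

If $\Lambda$ is admissible, so is $\psi\Lambda$ for $\psi\in[0,1]$. Put $\hat\delta=\psi\delta+\zeta\delta^0$ and determine $\zeta$ from
\[
p(U)\Big(\int e^{\kappa\hat\delta}\Big)^\gamma=P_{\psi\Lambda}.
\]
The left-hand side is convex in $\zeta$, too small at $\zeta=0$ and too large at $\zeta=1$. So there is a unique root in $(0,1)$. It is simple, hence smooth in $(V,\psi)$.

Consider the state with specific entropy $s+\hat\delta(z)$, velocity $u+\psi v(z)$ and pressure $P_{\psi\Lambda}$. We regard it as a function $L(V,\psi\Lambda;y)$ of the variable
\[
y=\int_0^ze^{\kappa\hat\delta}\Big/\int_0^1e^{\kappa\hat\delta}.
\]
Its density satisfies $\vr(L)\,{\rm d}y=\vr\,{\rm d}z$. It follows that $\langle w(L)\rangle$ lies in the fibre over $V$. It is given by the formulas for $W(V,\psi\Lambda)$, except for a factor $e^{-\kappa\zeta\ep}$ in the last term of $Q$. For small $\ep$, the point $\Ov W(x)$ therefore lies in the convex hull of the vectors $\langle w(L(\Ov V(x),\Lambda;\cdot))\rangle$, with $\Lambda$ from the relevant list.

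For $V$ near $\Ov V(x)$ and $\psi\in[0,1]$, all these layers range in one compact set $\mathcal C\subset\cO$. The bound $\langle|w(L)|\rangle\le H_0(A)$ follows from \eqref{growth} and \eqref{cub}, because $\delta^0<0$ on the support of $v$.

\step{4} \emph{Localization.} Fix a large integer $J_2$. Take a fine cubic grid of mesh $1/n$, and its $J_2$ translates by multiples of $(1,\dots,1)/(nJ_2)$. If $n$ and $J_1$ are large, we can assign to each cube $J_1$ profiles, with repetitions, such that the means of their layers average to $\Ov W$ within $\eta/2$ throughout the cube. In each cube choose a compactly supported cut-off $\psi(x)$, equal to $1$ at distance more than $1/(3nJ_2)$ from the faces.

For each grid and each $i\le J_1$, define $L(V,x,y)=L(V,\psi(x)\Lambda;y)$, where $\Lambda$ is the $i$-th profile of the cube containing $x$. At any point, $\psi\ne1$ for at most $d$ of the grids. So the average of these $J=J_1J_2$ means differs from $\Ov W$ by at most $\eta/2+C(\mathcal C,A)/J_2\le\eta$.

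To define the phase, take a diffeomorphism of $\Omega$ that is the identity near the faces and, near the support of each cut-off, is a contraction followed by a rotation. Such a map is obtained by cutting off the generating vector fields. Let $\phi$ be its first component. Choose the rotations so that $\nabla\phi$ is orthogonal to the line containing $v$. Then (ii) holds, and (iii) holds at any point $x_0$ of a face.
\end{proof}

\subsection{Classical solutions with layered data}

For a large integer $\lambda$ and a constant $K$ we set
\begin{equation}\label{scales}
r=\lambda^{-3/4},\qquad T=K\lambda^{-1}\log\lambda,\qquad f^\lambda(x)=f(x,\lambda\phi(x)).
\end{equation}

\begin{Lemma}[{\bf Oscillations}]\label{osc}
Let $\langle f\rangle=0$ and $|\nabla_x^i\partial_y^lf|\le C_{il}\lambda^{4i/5}$ for all $i,l$. Then $\|f^\lambda\|_{-i}\le C\lambda^{-i}$ for $i=1,2$, and $|\int_\Omega f^\lambda|\le C\lambda^{-3}$.
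\end{Lemma}

\begin{proof}
With $g=|\nabla\phi|^{-2}\nabla\phi\,\partial_y^{-1}f$ we have $f^\lambda=\lambda^{-1}\Div g^\lambda-\lambda^{-1}(\Div_xg)^\lambda$. Both $g$ and $\lambda^{-4/5}\Div_xg$ satisfy the hypotheses. Fifteen iterations give
\[
\|\Delta_jf^\lambda\|_{L^\infty}\le C(2^j/\lambda+\lambda^{-1/5})^{15}\le C(2^j/\lambda)^3\quad\text{for }2^j\le\lambda.
\]
The remaining blocks are bounded, and summation finishes the proof.
\end{proof}

\begin{Lemma}[{\bf Life span}]\label{wkb}
Let $\hat L(x,y)$ range in $\mathcal C$, with $p(\hat L)$ and $c=u(\hat L)\cdot\nabla\phi$ independent of $y$. Suppose that each derivative $(r\nabla_x)^i\partial_y^l\hat L$ is bounded independently of $\lambda$. Then, for any fixed $K$ and all large $\lambda$, the Euler system has a smooth solution $U$ on $[-T,T]$ with $U(0)=\hat L^\lambda$, and
\[
\|U-U^0\|_{C^{1/10}(\Omega)}\le\lambda^{-1/10},\qquad U^0(t,x)=\hat L\big(x,\lambda\phi(x)-\lambda tc(x)\big).
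\]
\end{Lemma}

\begin{proof}
In the unknowns $Y=(p,u,s)$ the system is symmetrizable, of the form $\partial_tY+\sum A_i(Y)\partial_iY=0$. Put $\omega=\nabla\phi$. For a function of $t'=\lambda t$, $y=\lambda\phi(x)$ and $x$, it becomes
\[
\partial_{t'}Y+\sum\omega_iA_i(Y)\partial_yY+\lambda^{-1/4}\sum A_i(Y)\,r\partial_iY=0.
\]
Call a function \emph{tempered} if each of its derivatives with respect to $\partial_{t'}$, $\partial_y$, $r\nabla_x$ is bounded by a polynomial in $|t'|$, uniformly in $\lambda$. We seek an approximate solution $\sum_{i\le n}\lambda^{-i/4}Y_i$ with tempered terms.

The term $Y_0$ corresponding to $\hat L(x,y-ct')$ is tempered and solves the leading order equation. Each further term $Y_i=(\dot p,\dot u,\dot s)$ is given zero initial data. In the variable $y-ct'$, again called $y$, and with $\dot c=\dot u\cdot\omega$, it must solve
\[
\partial_{t'}\dot p+\gamma\hat p\,\partial_y\dot c=f_1,\qquad
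\partial_{t'}\dot u+\dot c\,\partial_y\hat u+\frac{\omega}{\hat\vr}\,\partial_y\dot p=f_2,\qquad
\partial_{t'}\dot s+\dot c\,\partial_y\hat s=f_3.
\]
The hats refer to $\hat L$, and the right-hand sides are tempered by induction.

Since $\omega\cdot\partial_y\hat u=0$, the pair $(\dot p,\dot c)$ solves a closed wave system with time independent coefficients. Without forcing, it conserves $\int\big(\dot p^2/(\gamma\hat p)+\hat\vr\dot c^2/|\omega|^2\big)\,{\rm d}y$. This gives polynomial $L^2_y$ bounds for the pair and all its $t'$-derivatives. The equations then bound the $y$-derivatives. The derivatives $r\nabla_x$ follow by induction on their number, since the commutators contain fewer of them. The remaining components are obtained by integration in $t'$. Thus $Y_i$ is tempered.

Pass to the variables $(\lambda t,\lambda x)$ on the torus of side $\lambda$, and let $|t'|\le K\log\lambda$. For $\lambda\ge\lambda(n,K)$, the approximate solution is bounded in $C^4$ by a constant independent of $n$ and $K$. Its residual is at most $\lambda^{d/2-n/4}$ in $H^3$. The standard $H^3$ energy estimate bounds its distance from the exact solution by $C\lambda^{CK+d/2-n/4}$, as long as this distance is small. Here $C$ is independent of $n$ and $K$. Choose $n$ so large that the exponent is below $-1$.

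The exact solution therefore exists and is smooth for $|t|\le T$. In the original variables,
\[
\|U-U^0\|_{C^0}+\lambda^{-1}\|U-U^0\|_{C^1}=o(\lambda^{-1/5}).
\]
Interpolation gives the stated bound.
\end{proof}

\subsection{Leaving a classical solution}

We call a solution of \eqref{E1}--\eqref{E3} \emph{regular} if it ranges in $\cO$, produces no entropy, has smooth $u$ and $p$, and has $\vr\in C^{3/4}$.

\begin{Lemma}[{\bf Rough contact}]\label{fuse}
Let $U$ be a smooth solution on an interval $I\supset[a,b]$ with $|I|\le\ep^{1/2}$, ranging in a fixed compact subset of $\cO$. Suppose that $U$ equals a constant $U_*$ in the tube $|x-x_*-(t-a)u_*|<\ep$. If $\ep$ is small, there is a null field $W^f=w(U)+O(\ep^3)$ on $I$ such that:
\begin{enumerate}[{\rm(i)}]
\item on $[a,b]$, $W^f=w(U^f)$, where $U^f$ is a regular solution with the same $u$ and $p$ as $U$;
\item outside $[a,b]$, $W^f$ is smooth, and its defects satisfy
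\begin{equation}\label{def}
\pi\ge k,\qquad |R-k\I|\le o(1)\,k,\qquad |q|^2\le o(1)\,\pi k.
\end{equation}
Here $k=h^{650}$, $h=\operatorname{dist}(t,[a,b])$, and $o(1)\to0$ uniformly as $\ep\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A Galilean transformation acts linearly on $W$. It preserves null fields and the defects $\pi,R,q$. So we may assume $u_*=0$ and $x_*=0$.

Let $g(\xi)=\sum_nB^{-3n/4}\sin(B^n\xi)$ with $B$ large. The oscillation of $g$ on every short interval of length $\ell$ lies between $c\ell^{3/4}$ and $C\ell^{3/4}$, see \cite[Example 11.3]{Fal}. Set
\[
\varphi(x)=\ep^3\psi(x/\ep)g(x_1),\qquad \psi\in C_c^\infty(B_{1/2}),\quad\psi=1\text{ on }B_{1/4}.
\]
Define $U^f$ by adding $\varphi$ to the density while keeping $u$ and $p$. This adds a function $\varphi^S(x)$ to $S$, and no other component of $w(U)$ changes. Hence $U^f$ is a regular solution. Both $\varphi$ and $\varphi^S$ are bounded in $C^{3/4}$.

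Outside $[a,b]$ we put $W^f=w(U)+W'+W''$. With $\ell=h^{400}$, the non-zero components of $W'$ are
\[
\vr=[\varphi]_\ell,\quad m=-\cR\partial_t[\varphi]_\ell,\quad M=\cR\cR\partial_t^2[\varphi]_\ell,\quad S=[\varphi^S]_\ell,\quad G=-\cR\partial_t[\varphi^S]_\ell.
\]
This is a null field, because $M$ is trace-free. For $i=1,2$, the function $(\ell\partial_\ell)^i[\varphi]_\ell$ is a convolution of $\varphi$ with an even kernel of zero mean. Its $j$-th block is thus at most $C2^{-3j/4}\min\{1,4^j\ell^2\}$, and its norm $\|\cdot\|_{-1}$ is at most $C\ell^{7/4}$. The same holds for $\varphi^S$. So the components $m,M,G$ of $W'$ are $O(h^{698})$.

The field $W''$ spreads energy from the tube over the torus. Take $\zeta\in C_c^\infty(B_{\ep/8})$ with $\int\zeta=1$ and $|\nabla^i\zeta|\le C\ep^{-d-i}$. Let $c_*=1+d/(2c_v)$, and let $k_1,k_2$ be the successive primitives of $k$ that vanish on $[a,b]$. The non-zero components of $W''$ are
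\[
M=k\I,\quad P=k(1-c_*\zeta),\quad m=c_*k_1\nabla\zeta,\quad \vr=-c_*k_2\Delta\zeta,\quad Q=-c_vc_*k'\,\cR(1-\zeta).
\]
Its energy density is $c_vc_*k(1-\zeta)$, so it is a null field. Since $\ep^{-1}\le h^{-2}$, it is $O(h^{640})$. The sum $W^f$ is continuous at $a$ and $b$.

It remains to check \eqref{def}. In the tube, $p(\vr_*+\varphi,S_*+\varphi^S)=p(U_*)$. As $p$ is locally uniformly convex in $(\vr,S)$,
\[
p(U_*)-p\big(\vr_*+[\varphi]_\ell,S_*+[\varphi^S]_\ell\big)\ge c\big([\varphi^2]_\ell-[\varphi]_\ell^2\big)\ge0.
\]
Off the support of $\zeta$ we therefore have $\pi\ge k$, $R=k\I+O(h^{698})$ and $q=O(h^{698})$.

On the support of $\zeta$, the two bounds on the oscillation of $g$ provide two balls of radius $c\ell$ in $B_{\ell/2}(x)$ on which the values of $\varphi$ differ by at least $c\ep^3\ell^{3/4}$. So the variance above is at least $c\ep^6\ell^{3/2}\ge ch^{612}$. Hence $\pi\ge ch^{612}$, $R=k\I+O(h^{698})$ and $q=O(h^{640})$ there. Since $1280>612+650$, \eqref{def} follows.
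\end{proof}

\subsection{Matching a null field}

\begin{Lemma}[{\bf Matching}]\label{match}
Let $W_j$ be the mean of a pattern from Lemma \ref{dec}. Let $W^\flat$ be a null field on an interval $I\supset[a,b]$ with $|I|\le T$, such that $W^\flat=W_j+O(T)$ in every $C^i(\Omega)$. For fixed $K$ and large $\lambda$, there is a field $W^f$ as in Lemma \ref{fuse}, with $\ep=c/\lambda$, such that $D=W^\flat-W^f$ satisfies on $I$
\begin{equation}\label{D}
\intO{V(D)}=0,\qquad \|V(D)\|_{-1}\le C\lambda^{-1},\qquad \|\vr(D)\|_{-2}\le C\lambda^{-2},
\end{equation}
with $C$ independent of $K$. Moreover, $W^f$ is uniformly within $o(1)$ of $w(\mathcal C)$, and $\intO{|W^f|}\le H_0(A)+2$.
\end{Lemma}

\begin{proof}
Let $x_0$ be as in Definition \ref{pat}. Let $\Phi$ be a smooth map, obtained by rescaling a fixed one, that sends $B_r(x_0)$ to $x_0$, maps $B_{2r}(x_0)$ into itself, and is the identity elsewhere. With $V^\flat=V(W^\flat)(a)$ and a constant vector $\mathbf c=O(r^3)$, put
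\[
\hat L(x,y)=L\big(V^\flat(\Phi(x))+\mathbf c,\Phi(x),y\big).
\]
Lemma \ref{wkb}, with the initial time $a$, gives a smooth solution $U$ on $I$.

In $B_r(x_0)$ the data have constant velocity and pressure. Since $T\ll r$, finite speed of propagation shows that $U$ is a mere translation of the data in $B_{r/2}(x_0)$. By Definition \ref{pat}(iii), $U$ is constant in a tube of radius $\ep=c/\lambda$, whose initial section does not depend on $\mathbf c$. Lemma \ref{fuse} now gives $W^f$.

The function $V^\flat\circ\Phi-V^\flat$ is $O(r)$ and is supported in $B_{2r}(x_0)$. Its $j$-th block is thus at most $Cr\min\{1,(2^jr)^d\}$. By Definition \ref{pat}(i) and Lemma \ref{osc},
\[
\intO{V(W^f)(a)}=\intO{V^\flat}+\mathbf c+O(r^3),
\]
where the error is continuous in $\mathbf c$ and its bound does not depend on $\mathbf c$. By Brouwer's theorem we can choose $\mathbf c$ so that the first relation in \eqref{D} holds at $t=a$. It then holds on $I$.

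Write $D=D_1-D_2+(w(U)-W^f)$, where
\[
D_1=W^\flat-\langle w(\hat L)\rangle+w(U^0)-w(U),\qquad D_2=w(U^0)-\langle w(\hat L)\rangle.
\]
The term $w(U)-W^f$ is $O(\lambda^{-3})$. Next, $D_2=f^\lambda$ for a function $f(t,x,y)$ that satisfies the hypotheses of Lemma \ref{osc}. The constants are independent of $K$ for large $\lambda$, because $r^{-1}K\log\lambda\le\lambda^{4/5}$. So $D_2$ obeys the two bounds in \eqref{D}.

For frozen $x$, the layers solve the Euler system exactly. Hence
\[
\partial_tV(D_2)+\Div F(D_2)=(\Div_xF(f))^\lambda,
\]
and the norm $\|\cdot\|_{-i}$ of the right-hand side is $O(\lambda^{4/5-i})$. Since $D_1-D_2$ is a null field, $D_1$ satisfies the same equation. Furthermore, $W^\flat-\langle w(\hat L)\rangle$ is $O(r)$ and uniformly Lipschitz, so Lemma \ref{wkb} gives $\|D_1\|_0\le C\lambda^{-1/10}$. At $t=a$ we have $V(D_1)=V^\flat-V^\flat\circ\Phi-\mathbf c$. Integration in time yields
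\begin{align*}
\|V(D_1)\|_{-1}&\le C(r^2+T\lambda^{-1/10})=o(\lambda^{-1}),\\
\|\vr(D_1)\|_{-2}&\le C\big(r^3\log\lambda+T(r^2+T\lambda^{-1/10})+T\lambda^{-6/5}\big)=o(\lambda^{-2}).
\end{align*}
The second line uses the first one for the momentum. This proves \eqref{D}. The bound on $\intO{|W^f|}$ follows from Lemma \ref{osc}, applied to the oscillatory part of $(1+|w(U^0)|^2)^{1/2}$.
\end{proof}

\section{Gluing}\label{glue}

Put $H(A)=H_0(A)+A+2$.

\subsection{One cycle}

\begin{Proposition}[{\bf Insertion of regular epochs}]\label{cycle}
Let $\Ov W$ be a subsolution on $[t_0,t_1)$ with $\Ov W(t_0,\cdot)\in\cK_A$. There is a number $A'$ with the following property. For every $\theta\in(0,1/4)$ there are an arbitrarily small $T>0$, a continuous field $W$ on $[t_0,t_0+T]\times\Omega$, and finitely many disjoint compact intervals in $(t_0,t_0+T)$, called epochs, such that:
\begin{enumerate}[{\rm(a)}]
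\item $W$ solves \eqref{lin}, and $V(W)=V(\Ov W)$ at $t_0$ and at $t_0+T$;
\item on each epoch, $W=w(U)$ for a regular solution $U$, and $\intO{|W|}\le H(A)$;
\item the rest of $[t_0,t_0+T)$ has measure at most $3\theta T$, and on each of its components $W$ is a subsolution with values in $\cK_{A'}$;
\item if $t$ lies in such a component, with right endpoint $t'$, then $\int_t^{t'}\!\int_\Omega\sigma\ge(t'-t)/(A'\theta)$.
\end{enumerate}
\end{Proposition}

It is essential that $A'$ does not depend on $\theta$.

\begin{proof}
Write $W_0=\Ov W(t_0,\cdot)$. Fix $\ep_0>0$ such that the closed $2\ep_0$-neighbourhood $\cK'$ of the range of $W_0$ lies in $\cK$. Apply Lemma \ref{dec} to $W_0$ and put $D_j=W_j-W_0$, so that $V(D_j)=0$. The parameters are chosen in the order $\theta,\eta,K,\lambda$, and $T$ is given by \eqref{scales}.

\step{1} \emph{Alternating the patterns.} Let $D(x)$ be a smooth field with $V(D)=0$ and components $P,M,G,Q$. Let $g(t)$ have the successive primitives $g_1,g_2,g_3$, vanishing at a chosen base time. Put $B=-\frac2d(\Div Q)\I$. Let $\mathcal I[gD]$ be the sum of $gD$ and the field with the components
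\begin{gather*}
\vr=\Div\Div\big(g_2(M+P\I)+g_3B\big),\qquad m=-\Div\big(g_1(M+P\I)+g_2B\big),\qquad S=-g_1\Div G,
\end{gather*}
and with $g_1B$ in the place of $M$. Differentiation shows that $\mathcal I[gD]$ is a null field.

Reserve the last part of $[t_0,t_0+T]$, of length $\theta T$, as an idle interval. Divide the remainder into $N=J^3$ slots of length $\Delta$. The $n$-th epoch $[a_n,b_n]$ is the $n$-th slot less a margin of length $\theta\Delta$ at each end. Let $\nu_0$ be smooth and non-decreasing, with $\nu_0(z)=z$ on $[0,1/2]$ and $\nu_0=1$ on $[3/4,\infty)$. Set
\[
\nu_n(t)=\nu_0\Big(\frac{\operatorname{dist}(t,[a_n,b_n])}{\theta\Delta}\Big)^{\mathsf n},\qquad \mathsf n=\lceil1000\log\lambda\rceil,\qquad \chi_n=1-\nu_n.
\]
Assign to the $n$-th slot the pattern $j(n)$ given by the sum of the base $J$ digits of $n-1$, modulo $J$. By Prouhet's theorem \cite{Wr}, the sums of $1$, $n$ and $n^2$ over $\{j(n)=j\}$ do not depend on $j$. As the $\chi_n$ are translates of each other, the functions $g^j=\sum_{j(n)=j}\chi_n$ have the same moments of order $0,1,2$.

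Choose a smooth $g^0$, compactly supported in the idle interval, with the same three moments as $\sum\chi_n$ and with $|g^0|\le C\theta^{-3}$. Let $\Ov W^\circ$ be the null field obtained from $\Ov W$ by subtracting $\int_{t_0}^t\Ov\sigma$ from its component $S$. With the base time $t_0$, set
\[
\widetilde W=\Ov W^\circ+\sum_{j=1}^J\mathcal I\big[(g^j-g^0/J)D_j\big].
\]
This null field equals $\Ov W^\circ$ near both ends of the interval. In the $n$-th slot it equals $W_0+\chi_nD_{j(n)}+O(T)$ in every $C^i(\Omega)$. In the idle interval it is within $C\theta^{-3}\eta+O(T)$ of $W_0$. We fix $\eta$ so that $C\theta^{-3}\eta\le\ep_0$.

\step{2} \emph{Inserting an exact solution in a slot.} Fix $\bar c>0$ with $4\bar c\,\Ov\vr\le\Ov\sigma$ at $t_0$, and put $\vs_n=n\bar c\Delta$. We work in the $n$-th slot and write $\nu=\nu_n$, $j=j(n)$.

Let $Z=\mathcal I[\nu D_j]$ with the base time $a_n$. Since $\nu$ vanishes on the epoch and increases away from it, $Z=\nu(D_j+O(T))$. The null field $W^\flat=\Theta_{\vs_n}(\widetilde W+Z)$ equals $W_j+O(T)$. Lemma \ref{match} provides $W^f$ and $D=W^\flat-W^f$. Define a corrector $Y$ whose non-zero components are
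\begin{gather*}
m=-\nu'\cR\vr(D),\qquad M=-\nu'\cR\big(m(D)+\cR\Div m(D)\big)+\nu''\cR\cR\vr(D),\\
G=-\nu'\cR S(D),\qquad Q=-\nu'\cR\sE(D).
\end{gather*}
As $V(D)$ has zero mean and $M$ is trace-free, $\nu D+Y$ is a null field. By \eqref{D},
\begin{equation}\label{Y}
|Y|\le C\big(\lambda^{-1}|\nu'|+\lambda^{-2}|\nu''|\big),
\end{equation}
with $C$ independent of $K$. Consider the null field
\begin{equation}\label{X}
X=W^f+\nu D+Y-\Theta_{\vs_n}Z=(1-\nu)W^f+\nu\big(W_0+O(T)\big)+Y.
\end{equation}
It equals $W^f$ on the epoch and $\Theta_{\vs_n}\widetilde W$ near the ends of the slot.

We estimate $Y$ in the margins, with $h$ and $k=h^{650}$ as in Lemma \ref{fuse}. If $h\ge\theta\Delta/2$, then
\[
|\nu'|\le C\frac{\mathsf n}{\theta\Delta}\,\nu,\qquad|\nu''|\le C\Big(\frac{\mathsf n}{\theta\Delta}\Big)^2\nu,\qquad \frac{\mathsf n}{\theta\Delta\lambda}\le\frac{CN}{\theta K}.
\]
We fix $K$ so large that $|Y|\le\ep_0\nu$ there. If $h\le\theta\Delta/2$, then $\nu=(h/\theta\Delta)^{\mathsf n}$. For large $\lambda$ we have $\theta\Delta\ge1/\lambda$, and $2^{-\mathsf n}\le\lambda^{-693}$. Hence
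\[
|\nu'|+|\nu''|\le C\mathsf n^2\,2^{-\mathsf n}\lambda^{652}\,k=o(1)\,k.
\]
In the first region we attach $Y$ to the second term of \eqref{X}, and in the second region to the first term. Thus, in both margins,
\begin{equation}\label{split}
X=(1-\nu)\big(W^f+o(1)k\big)+\nu W_*,\qquad |W_*-W_0|\le\ep_0+O(T).
\end{equation}

\step{3} \emph{Restoring the entropy production.} Let $W^\circ$ equal $\Theta_{-\vs_n}X$ in the $n$-th slot and $\widetilde W$ in the idle interval. This is a null field on the whole interval.

Choose a continuous function $\vs(t)$ with
\[
\vs(t_0)=0,\qquad \vs=\vs_n\text{ on }[a_n,b_n],\qquad \vs(t_0+T)=2\bar cT.
\]
On each component of the complement of the epochs we take it smooth and convex, with $\vs'>0$. In the right margin of the $n$-th slot we also require $\vs-\vs_n\le k^2$. The mean slope of $\vs$ on each component is at least $\bar c/(2\theta)$. By convexity, $\vs(t')-\vs(t)\ge\bar c(t'-t)/(2\theta)$ for $t,t'$ as in (d).

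For small $T$ the function
\[
\Sigma=\int_{t_0}^{t_0+T}\Ov\sigma\,{\rm d}t-2\bar cT\,\Ov\vr(t_0+T)
\]
is positive and $O(T)$. Let $\Gamma(t)$ increase smoothly from $0$ to $1$ within the idle interval. Define $W$ as $\Theta_{\vs(t)}W^\circ$, with $\Gamma\Sigma$ added to its component $S$. Then $\sigma=\vs'\vr+\Gamma'\Sigma$. Properties (a) and (b) hold, as does the bound on the measure in (c). Property (d) holds once $A'\bar c\intO{\vr}\ge2$.

\step{4} \emph{The range of $W$.} In the idle interval, $W\in\cK'$. In the margins, $W=\Theta_{\vs-\vs_n}X$. By \eqref{split},
\[
W=(1-\nu)W'+\nu W'',\qquad W'=\Theta_{\vs-\vs_n}\big(W^f+o(1)k\big),\qquad W''\in\cK'.
\]
Since $-CT\le\vs-\vs_n\le k^2$, the bounds \eqref{def} show that the defects of $W'$ satisfy
\[
\pi\ge k/2,\qquad \tfrac12k\I\le R\le2k\I,\qquad |q|^2\le o(1)\,\pi k.
\]
By Lemma \ref{LK} and \eqref{var}, $W'\in\cK$. Hence $W\in\cK$. Concavity of $\pi$ and $R$, and Lipschitz continuity of $\vr|u|^2$, give for the defects of $W$
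\[
\min\{\pi,\lambda_{\min}(R)\}\ge\tfrac12(1-\nu)k+c\nu,\qquad \tr R\le2d(1-\nu)k+C\nu.
\]
As $W'$ is within $o(1)$ of $w(\mathcal C)$, these constants depend only on $\mathcal C$ and $\cK'$. So do the bounds on $|W|$, $1/\vr$ and $1/\alpha$. Therefore $W\in\cK_{A'}$ with $A'$ independent of $\theta$.
\end{proof}

\subsection{Iteration}

\begin{Proposition}[{\bf From subsolutions to solutions}]\label{iter}
Let $\Ov W$ be a subsolution on $I=(t_1,t_2)$ or $I=[t_1,t_2)$, and let $\eta$ be a positive continuous function on $I$. There are a function $U$ and countably many disjoint compact epochs, of full measure in $I$, such that:
\begin{enumerate}[{\rm(a)}]
\item $w(U)\in L^1_{\rm loc}(I\times\Omega)$ solves \eqref{lin} with a measure $\sigma\ge0$, and $V(w(U))$ has a representative that is continuous in time in the sense of distributions;
\item $\|V(w(U))(t)-V(\Ov W)(t)\|_{(C^1)^*}\le\eta(t)$; the difference vanishes at any one prescribed time, and at $t_1$ if $t_1\in I$;
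\item $U$ is a regular solution on each epoch, and $\rate[U](\tau)=\infty$ at every other $\tau\in I$;
\item if $I$ is bounded and $\Ov W$ ranges in one set $\cK_A$, then $w(U)\in L^1(I\times\Omega)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We construct fields $W^i$, each of which is a subsolution on certain intervals, the \emph{pieces} of generation $i$, and a regular solution on the epochs that fill the rest of $I$. We start from $W^0=\Ov W$, with the single piece $I$.

Take a piece of generation $i$ with right endpoint $t'$. Divide it into a locally finite family of \emph{blocks} $[t_-,t_+)$ such that $t_+-t_-\le\min\{2^{-i},t'-t_+\}$ and the entropy produced in each block is at most $2^{-i}$. On a block, $W^i$ ranges in some $\cK_A$. For $i\ge1$ we take as $A$ the number $A'$ with which the piece was created.

Starting at $t_-$, apply Proposition \ref{cycle} repeatedly, each time at the end of the part already covered, and with $\theta$ so small that
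\begin{equation}\label{theta}
3\theta H(A')\le2^{-i-1}.
\end{equation}
By transfinite recursion this partitions the block into countably many \emph{cycles} $[t_0,t_0+T)$. It defines $W^{i+1}$, new epochs, and the pieces of generation $i+1$.

On each cycle $C$ we have
\[
\|W^{i+1}\|_{L^1(C\times\Omega)}\le(H(A)+1)|C|,\qquad \|W^{i+1}-W^i\|_{L^1(C\times\Omega)}\le3H(A)|C|.
\]
By Proposition \ref{cycle}(a), the field $(W^{i+1}-W^i)1_C$ solves \eqref{lin} on $\R\times\Omega$ with the source $(\sigma^{i+1}-\sigma^i)1_C$, whose integral is zero. We may sum over $C$ in $L^1_{\rm loc}$. So $W^{i+1}$ solves \eqref{lin} with a locally integrable $\sigma^{i+1}\ge0$.

Let $B$ be a block of generation $0$, with constant $A$. By \eqref{theta}, the pieces of generation $i\ge1$ have measure at most $2^{-i}|B|$ in $B$, and
\[
\|W^{i+1}-W^i\|_{L^1(B\times\Omega)}\le3\cdot2^{-i}|B|.
\]
Hence $W^i$ converges in $L^1_{\rm loc}$ to a field $w(U)$, and $\|w(U)\|_{L^1(B\times\Omega)}\le(H(A)+4)|B|$. This gives (d).

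The total entropies $\cS^i$ are continuous and $|\cS^{i+1}-\cS^i|\le2^{-i}$. So the limit $\cS$ is continuous, the measure $\sigma$ charges no time slice, and (a) follows. The fields $V(w(U))$ and $V(\Ov W)$ agree at the ends of $B$. Inside $B$, their distance in $(C^1)^*$ is at most $C(H(A)+4)|B|+C\int_B\int_\Omega\Ov\sigma$. We obtain (b) by taking the blocks of generation $0$ short, with the prescribed time among their endpoints.

Let $\tau$ belong to no epoch. For every $i\ge1$, it lies in a piece of generation $i$, with right endpoint $t'\le\tau+2^{1-i}$, and in a block $[t_-,t_+)$ of that piece. The total entropy at $t_+$ and at $t'$ is not altered in later generations. Proposition \ref{cycle}(d) and \eqref{theta} give
\[
\cS(t')-\cS(\tau)\ge\cS^i(t')-\cS^i(t_+)\ge2^{i}(t'-t_+)\ge2^{i-1}(t'-\tau).
\]
Letting $i\to\infty$ proves (c).
\end{proof}

\section{Proofs of the main results}\label{pr}

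\subsection{Proof of Theorem \ref{T1}}

Apply Lemmas \ref{gap} and \ref{smooth} to $\Ov U$. They give a subsolution $\Ov W$ on $(t_*,\infty)$. Apply Proposition \ref{iter} to it, with a small function $\eta(t)\le(t-t_*)^2$. On $[0,t_*]$ let $U$ be the common value of all solutions.

The energy of $U$ equals $\cE_0$ for a.a.\ $t$, so the fluxes in \eqref{E1} and \eqref{E3} are bounded in $L^1(\Omega)$. At $t_*$, the fields $\vr$ and $m$ are weakly continuous and $S$ does not jump down. Thus $U$ is a weak solution. It is as near to $\Ov U$ as we wish, and $\rate[U](t_*)\ge\rate[\Ov U](t_*)$. Statements (ii) and (iii) follow from Proposition \ref{iter}, the exceptional set being the complement of the interiors of the epochs.

We check maximality at $\tau\ne t_*$.
\begin{itemize}
\item If $\tau<t_*$, all solutions coincide near $\tau$.
\item If $\tau$ lies in an epoch, endpoints included, then $U(\tau)$ is of class $C^{3/4}$, has positive density and has energy $\cE_0$. By Lemma \ref{zero}, every solution passing through this state has rate zero at $\tau$.
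\item At any other $\tau>t_*$, the rate of $U$ is infinite and cannot be exceeded.
\end{itemize}

Finally, let $\psi\in C_c^\infty(t_*,\infty)$ with $\psi(t_1)=1$ for some $t_1$. For all small $c$, the field $\Theta_{c\psi(t)}\Ov W$ is again a subsolution. Prescribing the time $t_1$ in Proposition \ref{iter}(b), we obtain solutions with pairwise different values of $\cS(t_1)$. \qed

\subsection{Proof of Theorem \ref{T2}}

All solutions coincide on $[0,t_*]$, so a solution is maximal at $t_*$ exactly when it attains $\rate_*$. If some $\Ov U$ attains it, Theorem \ref{T1} gives a continuum of maximal solutions in every neighbourhood of $\Ov U$.

If $\rate_*=0$, every solution attains it. If $\rate_*=\infty$, choose $U_n$ with $\rate[U_n](t_*)\ge4^n$. All total entropies are non-decreasing, so $U_\infty=\sum_{n\ge1}2^{-n}U_n$ has infinite rate at $t_*$. The same is true of $(1-c)U+cU_\infty$ for all $U\in\cU$ and $c\in(0,1)$, and these solutions are dense. \qed

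\subsection{Proof of Theorem \ref{T3}}

(a) Take smooth data with values in $\cO$ that are constant on some ball. Such data are dense in $C(\Omega;\cO)$. Apply Lemma \ref{fuse} to the local classical solution, with $a=b=0$ and small $\ep$, and let $U_0=U^f(0)$. By \eqref{def}, Lemma \ref{LK} and \eqref{var}, the field $W^1=\Theta_{k^2}W^f$ is a subsolution on some interval $(0,t_1]$, with values in one set $\cK_A$. It has energy $\cE_0$ and tends to $w(U_0)$ uniformly as $t\to0$.

We extend it to all times. Put $t_2=t_1/2$. On $[t_2,t_1]$ subtract $c_0\I$ from $M$, with $c_0>0$ so small that the field stays in $\cK$. Continue beyond $t_1$ by a DMV solution with the data $U(W^1)(t_1)$, whose energy is less than $\cE_0$. On $(t_2,\infty)$ these fields satisfy \eqref{dmv}, the non-strict form of \eqref{K}, and \eqref{g} with a constant $g$. The proof of Lemma \ref{smooth} uses nothing else. Run it from $t_2$, with $\ell$ smooth up to $t_2$ and $\ell''(t_2)=0$. Since $W^1$ is smooth near $t_2$ with $\sigma>0$, the result is a subsolution $W^2$ on $[t_2,\infty)$. At $t_2$ we have $c(t_2)=c_0$, so $W^2$ agrees there with $W^1$ in every component but $Q$.

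Apply Proposition \ref{iter} to $W^1$ on $(0,t_2)$, with $\eta\to0$ at both ends, and to $W^2$ on $[t_2,\infty)$. By (b) and (d) of that proposition, the two parts form an entropy solution with the data $U_0$. Maximality at $\tau>0$ and the existence of a continuum of such solutions follow as in the proof of Theorem \ref{T1}. Maximality at $\tau=0$ follows from Lemma \ref{zero}. Starting from a constant state at rest gives the last assertion of (a).

\medskip
(b) Weak--strong uniqueness gives $t_*\ge T_1$. The continuation of $U$ from $T_1$ with constant total entropy differs from $U$ at all later times, so $t_*=T_1$. The state $U(T_1)$ satisfies the hypotheses of Lemma \ref{zero}, whence $\rate_*=0$. Theorem \ref{T2} applies. \qed

\section{Conclusion}

In two and three dimensions, Dafermos' criterion does not select a unique weak or DMV solution whenever there is a choice to be made. It examines only the instantaneous rate, and a flow can satisfy it by producing all its entropy on a null set of times. For the data of Theorem \ref{T3}, it is unable to exclude even a weak neighbourhood of any DMV solution.

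Our results are confined to periodic boundary conditions. The solutions satisfy the physical entropy inequality and the minimum principle, but we claim neither boundedness nor the renormalized entropy inequalities.

One case of the existence problem is reduced but not settled. If $0<\rate_*<\infty$, as is to be expected for Riemann data with a shock, we do not know whether the supremum is attained. For this reason the conjecture of \cite{CFKM} on generic data also remains open. By Theorem \ref{T2}, non-attainment is the only possible obstruction, which suggests the following

\medskip\noindent{\bf Conjecture:} {\it The critical rate is attained for all finite energy data with $t_*<\infty$. Equivalently, a maximal solution always exists.}

\begin{thebibliography}{99}\small

\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a. Dissipative solutions and semiflow selection for the complete Euler system. \emph{Comm. Math. Phys.} 376 (2020).

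\bibitem{BF} J. B\v rezina, E. Feireisl. Measure-valued solutions to the complete Euler system. \emph{J. Math. Soc. Japan} 70 (2018).

\bibitem{BCV} T. Buckmaster, M. Colombo, V. Vicol. Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1. arXiv:1809.00600.

\bibitem{CCZ} G. Chen, G.-Q. Chen, S. Zhu. Formation of singularities and existence of global continuous solutions for the compressible Euler equations. arXiv:1905.07758.

\bibitem{CL} A. Cheskidov, X. Luo. Sharp nonuniqueness for the Navier--Stokes equations. \emph{Invent. Math.} 229 (2022).

\bibitem{CZZ} A. Cheskidov, Z. Zeng, D. Zhang. Admissible solutions of the Euler equations. arXiv:2610.22491.

\bibitem{CFKM} E. Chiodaroli, E. Feireisl, O. Kreml, S. Markfelder. Maximal entropy production principle and the Euler system of gas dynamics. arXiv:2605.26687.

\bibitem{CK} E. Chiodaroli, O. Kreml. On the energy dissipation rate of solutions to the compressible isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 214 (2014).

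\bibitem{Daf} C. M. Dafermos. The entropy rate admissibility criterion for solutions of hyperbolic conservation laws. \emph{J. Differential Equations} 14 (1973).

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{DW} J. Demmel, E. Wiedemann. Global existence of admissible weak solutions for the incompressible Euler equations. arXiv:2612.15427.

\bibitem{DH} L. De Rosa, S. Haffter. Dimension of the singular set of wild H\"older solutions of the incompressible Euler equations. arXiv:2102.06085.

\bibitem{DY} M. Ding, H. Yin. Formation and construction of a shock wave for one dimensional $n\times n$ strictly hyperbolic conservation laws with small smooth initial data. arXiv:2212.05460.

\bibitem{Fal} K. Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}. 2nd ed., Wiley, 2003.

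\bibitem{Fei} E. Feireisl. Maximal dissipation and well-posedness for the compressible Euler system. arXiv:1309.2162.

\bibitem{FJL} E. Feireisl, A. J\"ungel, M. Luk\'a\v cov\'a-Medvi\v dov\'a. Maximal dissipation and well-posedness of the Euler system of gas dynamics. arXiv:2501.05134.

\bibitem{FLY} E. Feireisl, M. Luk\'a\v cov\'a-Medvi\v dov\'a, C. Yu. Oscillatory approximations and maximum entropy principle for the Euler system of gas dynamics. arXiv:2505.02070.

\bibitem{Gre} E. Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{Hs} L. Hsiao. The entropy rate admissibility criterion in gas dynamics. \emph{J. Differential Equations} 38 (1980).

\bibitem{Is} P. Isett. A proof of Onsager's conjecture. \emph{Ann. of Math.} 188 (2018).

\bibitem{Kato} T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.} 58 (1975).

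\bibitem{MW} V. M\'acha, E. Wiedemann. A note on measure-valued solutions to the full Euler system. arXiv:2009.14255.

\bibitem{SW} L. Sz\'ekelyhidi Jr., E. Wiedemann. Young measures generated by ideal incompressible fluid flows. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{Wr} E. M. Wright. Prouhet's 1851 solution of the Tarry--Escott problem of 1910. \emph{Amer. Math. Monthly} 66 (1959).

\end{thebibliography}

\end{document}
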